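# The Complexity of Testing Preorders for the Finite Probabilistic π-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the may and must testing preorders on the finite probabilistic π-calculus of Deng and Tiu. Both are EXPTIME-complete, and they remain so for explicitly listed acyclic probabilistic automata without silent moves. We also measure how far two processes are from being related, by the largest difference or the largest log-ratio between their outcomes on a test. Both distances can be computed to within $1/k$ in space polynomial in $k$ and the size of the terms, and this problem is PSPACE-hard. Precision $2^{-k}$ is again EXPTIME-hard. The upper bounds rest on an exact description of the distances by a simulation game, and on two iterative methods that approximate the value of this exponentially large game in polynomially many rounds.

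## 1 Introduction

We study the problem of deciding the testing preorders of $\pi_p$, the recursion-free π-calculus with probabilistic choice and mismatch considered by Deng and Tiu [12]. In probabilistic testing [25], applying a test $T$ to a process $P$ yields a finite set $Apply(T,P)$ of success probabilities, one for each way of resolving the nondeterminism. This gives two preorders:

- $P\sqsubseteq_{pmay}Q$ iff $\max Apply(T,P)\le\max Apply(T,Q)$ for all $T$;
- $P\sqsubseteq_{pmust}Q$ iff $\min Apply(T,P)\le\min Apply(T,Q)$ for all $T$.

A series of papers has removed the quantification over tests by characterising such preorders as simulations [9, 12, 17, 21]. One purpose of a characterisation is to make the preorder checkable. These simulations, however, relate a state to a *distribution* over states, so the polynomial-time methods for simulations between states [1] do not apply. The existence of an efficient decision procedure is recorded as unknown in [22]. To our knowledge, the complexity has not been determined even for finite processes.

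We settle this question together with its quantitative form. Let $D(P,Q)$ be the largest amount by which a test favours $P$ over $Q$, and let $\Lambda(P,Q)$ be the logarithm of the largest factor by which it does so. The first is the advantage of a distinguisher, and the second is the kind of quantity bounded in differential privacy. For both may and must testing, with $k$ written in unary, we prove the following.

| Problem | Input | Complexity |
|---|---|---|
| the preorder | terms, or explicit acyclic automata | EXPTIME-complete |
| $D$ or $\Lambda$ to within $2^{-k}$ | terms | EXPTIME-complete |
| $D$ or $\Lambda$ to within $1/k$ | terms | PSPACE-complete |

The first line rules out a polynomial-time decision procedure unconditionally. It holds although all executions have polynomial length, a situation in which one usually expects PSPACE. The third line faces the opposite difficulty. A term has exponentially many states, so not even one of the distributions in a simulation need fit in polynomial space. For $\Lambda$, events of exponentially small probability must moreover be compared with small relative error.

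Section 3 introduces a game in which a defender routes the probability mass of $Q$ through the execution tree of $P$. Sections 4 and 5 relate the game to tests. Section 6 shows that it describes both distances exactly, and derives the algorithms. The lower bounds are in Section 7, which ends with the main theorem. We use the definitions of [12], but none of its theorems.

## 2 Processes and testing

Processes $P$ and states $s$ are given by

$$P::=s\mid P\,{}_p\!\oplus P,$$
$$s::=\mathbf 0\mid\tau.P\mid a(x).P\mid\bar ax.P\mid[x=y]s\mid[x\ne y]s\mid s+s\mid s|s\mid\nu x.s .$$

The prefix $\tau$, an abbreviation in [12], is taken as primitive. We write $\bar a.P$ for $\bar aa.P$, and $a.P$ for an input whose parameter is unused. A process denotes a finite distribution $[\![P]\!]$ over states. Operators and substitutions extend to distributions, with $\Gamma|\Delta$ the product.

Transitions have the form $s\xrightarrow{\alpha}\Delta$, where $\alpha$ is $\tau$, $a(x)$, $\bar ab$ or $\bar a(b)$. We have $\alpha.P\xrightarrow{\alpha}[\![P]\!]$ and the usual late rules for sums, guards, interleaving, restriction and scope opening. The communication rules are the following and their symmetric versions:

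$$\frac{s\xrightarrow{a(x)}\Delta\qquad t\xrightarrow{\bar ab}\Gamma}{s|t\xrightarrow{\tau}\Delta[b/x]\,|\,\Gamma}\qquad\qquad\frac{s\xrightarrow{a(b)}\Delta\qquad t\xrightarrow{\bar a(b)}\Gamma}{s|t\xrightarrow{\tau}\nu b.(\Delta|\Gamma)}$$

Every transition consumes a prefix, and none duplicates a subterm. Transitions are invariant under permutations of names. A state has the *barb* $a$ if it can input on $a$, and the barb $\bar a$ if it can output on $a$.

In decision problems, probabilities are rationals written in binary. An *automaton* is a finite acyclic system whose states and transitions $s\xrightarrow{\bar aa}\Delta$ are listed explicitly. We identify it with the term obtained by unfolding it.

A *test* is a process that may also use the success prefix $\omega$. We treat the two *modes*, may and must, together. Put $v_\omega=1$ in may mode and $v_\omega=0$ in must mode, and define

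$$V(s)=\begin{cases}v_\omega&\text{if }s\text{ can perform }\omega,\\ \max\{V(\Delta)\mid s\xrightarrow{\tau}\Delta\}&\text{if }s\text{ can perform }\tau\text{ but not }\omega,\\ 1-v_\omega&\text{otherwise.}\end{cases}$$

We extend $V$ linearly to subdistributions and write $V(T,P)$ for $V([\![T]\!]\,|\,[\![P]\!])$. Outer restrictions and permutations of names do not change $V$. Thus $V(T,P)$ is $\max Apply(T,P)$ in may mode and $1-\min Apply(T,P)$ in must mode.

**Definition 1.** In either mode, and for $0<c\le1$, let

$$D_c(P,Q)=\sup_T\big(c\,V(T,P)-V(T,Q)\big).$$

Put $D=D_1$ and $\Lambda(P,Q)=\inf\{\ln(1/c)\mid D_c(P,Q)=0\}$, where $\inf\emptyset=\infty$.

Both distances vanish exactly when $P\sqsubseteq_{pmay}Q$ in may mode, and exactly when $Q\sqsubseteq_{pmust}P$ in must mode. If $V(T,P)-V(T,Q)=\delta>0$, then $V(T,Q)\le(1-\delta)V(T,P)$. Hence

$$\Lambda\ge-\ln(1-D)\ge D.\tag{1}$$

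Below, $u$ ranges over test states.

**Lemma 1.**

1. If $s\xrightarrow{\tau}\Delta$, then $V(u,s)\ge V(u,\Delta)$. If $u\xrightarrow{\tau}\Gamma$ and $u$ cannot perform $\omega$, then $V(u,s)\ge V(\Gamma,s)$.
2. Suppose the only transitions of $s$ are $\tau$-transitions to $\Delta_1,\dots,\Delta_m$, and $V(u,\Delta_i)\le V(u,\Delta_1)$ for all $i$ and $u$. Then $V(u,s)=V(u,\Delta_1)$ for all $u$.

*Proof.* Item 1 is immediate from the definition. For item 2, use induction on $u$. If $u$ can perform $\omega$, both sides equal $v_\omega$. Otherwise $V(u,s)$ is the maximum of $V(u,\Delta_1)$ and the values $V(\Gamma,s)$ with $u\xrightarrow{\tau}\Gamma$. By induction and item 1, $V(\Gamma,s)=V(\Gamma,\Delta_1)\le V(u,\Delta_1)$. ∎

In particular, $P$ and $\tau.P$ have the same values. From now on we therefore compare two states $s_0$ and $r_0$, and omit them as arguments of $D_c$ and $\Lambda$.

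## 3 A simulation game

We first make name passing finitely branching. Let $N_0=fn(s_0,r_0)$, choose further distinct names $z_1,z_2,\dots$, and put $N_k=N_0\cup\{z_1,\dots,z_k\}$. A state *of level $k$* is a state with free names in $N_k$, tagged with $k$. The states $s_0,r_0$ have level $0$. A state $s$ of level $k$ has the following *moves*.

- A move $\tau$ to $\Delta$, if $s\xrightarrow{\tau}\Delta$.
- A move $a?b$ to $\Delta[b/x]$, if $s\xrightarrow{a(x)}\Delta$ and $b\in N_{k+1}$.
- A move $a!b$ to $\Delta$, if $s\xrightarrow{\bar ab}\Delta$, or if $b=z_{k+1}$ and $s\xrightarrow{\bar a(b)}\Delta$.
- In must mode only, a move $\mathrm{ref}\,X$ to a special state $\bullet$ that has no moves. Here $X\subseteq\{a,\bar a\mid a\in N_k\}$, and $s$ must have no $\tau$-transition and no barb in $X$.

A $\tau$-move keeps the level. Inputs and outputs raise it by one.

At level $k$, a test state $u$ *offers* $a?b$ with residual $\Gamma$ if $u\xrightarrow{\bar ab}\Gamma$, or if $b=z_{k+1}\notin fn(u)$ and $u\xrightarrow{\bar a(b)}\Gamma$. It offers $a!b$ with residual $\Gamma[b/x]$ if $u\xrightarrow{a(x)}\Gamma$, provided that $b\notin fn(u)$ when $b=z_{k+1}$.

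**Lemma 2.** Let $s$ have level $k$, and suppose $u$ cannot perform $\omega$.

1. If $u$ offers $\alpha$ with residual $\Gamma$, and $s$ has a move $\alpha$ to $\Delta$, then $V(u,s)\ge V(\Gamma,\Delta)$.
2. Let $u|s\xrightarrow{\tau}\Xi$ be a communication between $u$ and $s$. For some permutation $\theta$ fixing $N_k$ pointwise, $u\theta$ offers some $\alpha$ with residual $\Gamma$, $s$ has a move $\alpha$ to some $\Delta$, and $V(\Xi)=V(\Gamma,\Delta)$.

*Proof.* In item 1, one of the two communication rules applies. For a bound output, the freshness conditions allow us to rename the input parameter to $z_{k+1}$. The resulting outer restriction does not affect $V$.

In item 2, the channel is free in $s$, so it lies in $N_k$. If the transmitted name is in $N_k$, take the identity for $\theta$. If it is a free name of $u$ outside $N_k$, swap it with $z_{k+1}$. If it is bound, choose $\theta$ with $z_{k+1}\notin fn(u\theta)$, and use $z_{k+1}$ as the bound name. In each case $\theta$ fixes $s$ and preserves values. ∎

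A *node* $h$ is a finite path from $s_0$, alternating states and moves. We write $s_h$ for its last state and $\kappa(h)>0$ for the product of the transition probabilities along it. If $e$ is a move of $s_h$ to $\Delta$, then $h$ has a child $het$ for each $t$ in the support of $\Delta$.

**Definition 2.** The *game* starts at position $(s_0,r_0)$. At position $(h,r)$, the attacker either stops or picks a move $e$ of $s_h$. Play then passes to $(he,r)^+$ if $e$ is a $\tau$-move, and to $(he,r)^-$ otherwise. The defender has these options.

- At $(he,r)^-$ it may resign, or take a $\tau$-move of $r$ and reach $(he,r')^-$, or take a move of $r$ with the same label as $e$ and reach $(he,r')^+$.
- At $(he,r)^+$ it may take a $\tau$-move of $r$ and reach $(he,r')^+$, or select a child $het$ and reach $(het,r)$.

In each case $r'$ is drawn from the target distribution of the move taken.

A *defender policy* $\rho$ assigns a distribution over options to each defender position. Let $\Theta_h(r)$ be the probability of reaching $(h,r)$ when the attacker plays the moves of $h$. The total mass of $\Theta_h$ is denoted by $\mu_\rho(h)$, and the function $\mu_\rho$ is called a *flow*.

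An *attacker policy* $\sigma$ assigns to each node a distribution over its moves and the option to stop. It does not see $r$. Let $\sigma^*(h)$ be the product of the probabilities with which $\sigma$ picks the moves of $h$ and then stops. The *loss* of a flow is

$$\mathrm{loss}_c(\mu)=\max_\sigma\sum_h\sigma^*(h)\,\big(c\kappa(h)-\mu(h)\big)^+ ,$$

where $x^+=\max(x,0)$. By backward induction, the loss equals $\ell(s_0)$, where

$$\ell(h)=\max\Big\{\big(c\kappa(h)-\mu(h)\big)^+,\ \max_e\sum_t\ell(het)\Big\}.\tag{2}$$

For $c=1$, zero loss forces $\mu=\kappa$. The pairs $(s_h,\Theta_h/\kappa(h))$ then form a simulation of the state-to-distribution kind mentioned in the introduction.

**Lemma 3.** The flows form a convex set. It is the projection of a polytope whose description is polynomial in the size of the game.

*Proof.* Take a nonnegative variable for the mass entering each position, and one for the mass taking each defender option. Impose the following linear equations.

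- The initial position has mass $1$.
- A position $(h,r)$ passes its entire mass to each of its successors.
- A defender position divides its mass among its options.
- An option passes its mass on according to its transition probabilities.

Every policy yields a solution. Conversely, a solution yields a policy with the same masses, by normalising the option variables at each position of positive mass. ∎

## 4 Soundness of the game

**Proposition 1.** For every flow $\mu$ we have $D_c\le\mathrm{loss}_c(\mu)$.

*Proof.* Fix a policy with flow $\mu$. We show that

$$c\kappa(h)\,V(u,s_h)-V(u,\Theta_h)\le\ell(h)\tag{3}$$

for every test state $u$ and every node $h$ with $s_h\neq\bullet$. The proposition follows by taking the root for $h$ and averaging over $u$. We use induction on the total number of prefixes in $u$ and $s_h$. Let $k$ be the level of $s_h$.

If $u$ can perform $\omega$, the left side of (3) is $v_\omega(c\kappa(h)-\mu(h))\le\ell(h)$. Assume from now on that it cannot.

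Suppose $u|s_h$ has no $\tau$-transition. In may mode the left side is at most $0$. In must mode, let $X$ be the set of barbs over $N_k$ whose complements are barbs of $u$. Then $s_h$ has a move $e$ labelled $\mathrm{ref}\,X$. If a state $r$ of level $k$ has such a move, then $u|r$ has no $\tau$-transition either, so $V(u,r)=1$. The mass at $he\bullet$ comes from $\Theta_h$ by $\tau$-moves to such states. Lemma 1(1) therefore gives $V(u,\Theta_h)\ge\mu(he\bullet)$, and the left side is at most $\ell(he\bullet)\le\ell(h)$.

Otherwise, consider a $\tau$-transition that attains $V(u,s_h)$. There are three cases.

- It comes from $u\xrightarrow{\tau}\Gamma$. Then $V(u,\Theta_h)\ge V(\Gamma,\Theta_h)$ by Lemma 1(1). Average the induction hypothesis over $\Gamma$.
- It comes from a $\tau$-move $e$ of $s_h$. The subdistribution $\sum_t\Theta_{het}$ arises from $\Theta_h$ by $\tau$-moves, so $V(u,\Theta_h)\ge\sum_tV(u,\Theta_{het})$. Sum the induction hypothesis over the children $het$ and use (2).
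- It is a communication. Permutations fixing $N_k$ do not change the left side of (3). By Lemma 2(2), we may thus assume that $u$ offers the label of a move $e$ of $s_h$ to $\Delta$, with residual $\Gamma$, and that $V(u,s_h)=\sum_t\Delta(t)V(\Gamma,t)$. The defender answers $e$ by $\tau$-moves, a move with the same label, and further $\tau$-moves, possibly discarding mass by resigning. Lemmas 1(1) and 2(1) give $V(u,\Theta_h)\ge\sum_tV(\Gamma,\Theta_{het})$. Average the induction hypothesis over $\Gamma$, sum over $t$, and use (2). ∎

## 5 Characteristic tests

Fix an attacker policy $\sigma$ and a function $y$ from nodes to $[0,1]$. Pay the defender $y(h)$ if the attacker stops at $h$, and $0$ if the defender resigns. The defender then faces a finite acyclic Markov decision process (MDP), in which $\rho$ earns $\sum_h\sigma^*(h)y(h)\mu_\rho(h)$. We realise this MDP by a test.

**Proposition 2.** There is a test $T$, depending on $\sigma$ and $y$, such that

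$$V(T,s_0)\ge\sum_h\sigma^*(h)y(h)\kappa(h)\quad\text{and}\quad V(T,r_0)=\max_\rho\sum_h\sigma^*(h)y(h)\mu_\rho(h).$$

*Proof.* Let $(U,Z)$ be $(\omega,\mathbf 0)$ in may mode and $(\mathbf 0,\omega)$ in must mode. Against every process, $U$ has value $1$, while $Z$ and $\tau.Z$ have value $0$.

For a node $h$ with $s_h$ of level $k$, define $T_h$ by recursion from the leaves. It behaves as $U\,{}_{y(h)}\!\oplus Z$ with probability $\sigma(\mathrm{stop}\mid h)$, and as $A_{he}$ with probability $\sigma(e\mid h)$. For moves other than refusals put $B_{he}=\sum_t\tau.T_{het}$. The test $A_{he}$ depends on the label of $e$:

| label of $e$ | $A_{he}$ |
|---|---|
| $\tau$ | $B_{he}$ |
| $a?b$ | $\tau.Z+\bar ab.B_{he}$ |
| $a!b$ with $b\in N_k$ | $\tau.Z+a(x).(\tau.Z+[x=b]B_{he})$, with $x$ fresh |
| $a!z_{k+1}$ | $\tau.Z+a(z_{k+1}).(\tau.Z+[z_{k+1}\ne N_k]B_{he})$ |
| $\mathrm{ref}\,X$ | $R_X\,{}_{y(he\bullet)}\!\oplus Z$ |

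Here $[z\ne N]$ is a sequence of mismatches with all names in $N$, and $R_X=\sum_{a\in X}\bar a.\omega+\sum_{\bar a\in X}a.\omega$.

We claim that $V(T_h,r)$, $V(A_{he},r)$ and $V(B_{he},r)$ are the optimal values of the MDP at $(h,r)$, at its $e$-successor, and at $(he,r)^+$, respectively. It suffices to check that they satisfy the same recursive equations, since the game is acyclic.

- $V(T_h,r)$ is the average prescribed by $\sigma$.
- $V(B_{he},r)$ is the maximum of the values $V(T_{het},r)$ and the values $V(B_{he},\Delta)$ for $r\xrightarrow{\tau}\Delta$. These are the options at $(he,r)^+$. Adding a summand $\tau.Z$, or guards that hold, does not change this value.
- For an input or output label, the transitions of $A_{he}|r$ are $\tau.Z$, the $\tau$-moves of $r$, and communications on $a$. The first corresponds to resigning. A communication in which $r$ makes a move with the label of $e$, to $\Delta$, has value $V(B_{he},\Delta)$. For a bound output of $r$ we take $z_{k+1}$ as the transmitted name. Every other communication falsifies the guard and has value $0$.
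- $V(R_X,r)=1$ if $r$ has a move $\mathrm{ref}\,X$. Otherwise it is the maximum of $0$ and the values $V(R_X,\Delta)$ for $r\xrightarrow{\tau}\Delta$. Multiplying by $y(he\bullet)$ gives the equation at $(he,r)^-$.

Let $T$ be the test of the root. The claim gives the stated equality. It also applies with $s_0$ in place of $r_0$. In that game the defender can copy each move of the attacker and select the child it actually reaches. This policy has flow $\kappa$, which gives the inequality. ∎

## 6 Upper bounds

Let $n$ be the size of the input. Reachable states have descriptions of polynomial size, and plays have at most $L=O(n)$ steps. The number of positions, the number of nodes and the number of options at a position are all bounded by some $A=2^{\mathrm{poly}(n)}$. Every transition probability is a multiple of $1/G$, where $G$ is the product of the denominators in the input. Fix $0<\varepsilon\le1$.

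### 6.1 Additive error

We use the following form of a result of Even-Dar, Kakade and Mansour [13]. Its bound does not depend on the number of positions.

**Lemma 4.** Consider a finite acyclic MDP with at most $L$ decisions per play and at most $A$ options per decision. Put $\eta=\varepsilon/L$ and let $K\ge2L^2\varepsilon^{-2}\ln A$. For $j=1,\dots,K$, let $\rho_j$ be a policy and let $y_j$ be arbitrary terminal rewards in $[0,1]$. Write $J_j(\rho)$ for the expected $y_j$-reward of $\rho$. Write $q_j(x,o)$ for the expected $y_j$-reward of taking option $o$ at $x$ and then following $\rho_j$.

Suppose each $\rho_j(\cdot\mid x)$ is within $\ell_1$-distance $\eta/4$ of the distribution proportional to $\exp(\eta\sum_{i<j}q_i(x,o))$. Then, for every policy $\rho$,

$$\frac1K\sum_j\big(J_j(\rho)-J_j(\rho_j)\big)\le\varepsilon .$$

*Proof.* Telescoping along a play gives

$$J_j(\rho)-J_j(\rho_j)=\sum_x\Pr\nolimits_\rho[\text{visit }x]\sum_o\big(\rho(o\mid x)-\rho_j(o\mid x)\big)q_j(x,o).$$

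For arbitrary gains in $[0,1]$, exponential weights have total regret at most $(\ln A)/\eta+\eta K/8$ [5, Theorem 2.2]. So at each $x$ the inner sum, averaged over $j$, is at most $\eta/2+\eta/8+\eta/4\le\eta$. The visiting probabilities do not depend on $j$, and they add up to at most $L$. ∎

The lemma requires fixed transition probabilities, whereas the defender's MDP changes with $\sigma$. We therefore use two nested iterations.

*Inner iteration.* Fix $\sigma$ and apply Lemma 4 to the defender's MDP. Let $\mu_j$ be the flow of $\rho_j$. Put $y_j(h)=1$ if $\mu_j(h)<c\kappa(h)$, and $y_j(h)=0$ otherwise. Let $\mu^\sigma$ and $\bar y$ be the averages of the $\mu_j$ and of the $y_j$.

*Outer iteration.* Apply Lemma 4 to the MDP whose positions are the nodes. The attacker makes the decisions, and the children of a move are drawn with their transition probabilities. In round $i$, with policy $\sigma_i$, the reward for stopping at $h$ is $(c-\mu^{\sigma_i}(h)/\kappa(h))^+$. Thus

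$$J_i(\sigma)=\sum_h\sigma^*(h)\big(c\kappa(h)-\mu^{\sigma_i}(h)\big)^+.$$

Let $v$ be the average of the $J_i(\sigma_i)$. Let $\bar\mu$ be the average of the $\mu^{\sigma_i}$, which is a flow by Lemma 3.

**Lemma 5.** $D_c\le\mathrm{loss}_c(\bar\mu)\le v+\varepsilon\le D_c+2\varepsilon$.

*Proof.* The first inequality is Proposition 1. For the second, convexity of $x\mapsto x^+$ and Lemma 4 give

$$\mathrm{loss}_c(\bar\mu)\le\max_\sigma\frac1K\sum_iJ_i(\sigma)\le v+\varepsilon.$$

For the third, fix $\sigma$ and let $T$ be the test of Proposition 2 for $\sigma$ and $\bar y$. By convexity, Lemma 4 and Proposition 2, in this order,

$$\begin{aligned}\sum_h\sigma^*(h)\big(c\kappa(h)-\mu^\sigma(h)\big)^+&\le\frac1K\sum_j\sum_h\sigma^*(h)y_j(h)\big(c\kappa(h)-\mu_j(h)\big)\\&\le c\sum_h\sigma^*(h)\bar y(h)\kappa(h)-\max_\rho\sum_h\sigma^*(h)\bar y(h)\mu_\rho(h)+\varepsilon\\&\le c\,V(T,s_0)-V(T,r_0)+\varepsilon.\end{aligned}$$

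Hence $J_i(\sigma_i)\le D_c+\varepsilon$ for every $i$. ∎

**Theorem 1.** In both modes, with $\mu$ ranging over flows,

$$D_c=\min_\mu\mathrm{loss}_c(\mu)\qquad\text{and}\qquad\Lambda=\min_\mu\max_h\ln\frac{\kappa(h)}{\mu(h)} .$$

*Proof.* The first equality follows from Proposition 1 and Lemma 5 as $\varepsilon\to0$. The minimum exists by Lemma 3. By (2), $D_c=0$ therefore holds iff some flow satisfies $\mu\ge c\kappa$. This gives the second equality. ∎

### 6.2 Relative error

Lemma 5 does not approximate $\Lambda$, since a node with exponentially small $\kappa(h)$ barely affects the loss. We replace the inner iteration by one based on conditioning. Its analysis follows the relative-entropy method of [7, 8].

Take $B=\mathrm{poly}(n,\log(1/\varepsilon))$ with $2^{-B}\le\varepsilon/(8LA)$. Call a defender policy *rounded* if all its probabilities are positive multiples of $2^{-B}$.

A *run* is a play that ends with the attacker stopping. Its weight $\mathrm{wt}_\rho(\gamma)$ is the product of the probabilities of the defender's options and of the transitions taken. The attacker's choices contribute no factor. Thus $\mu_\rho(h)$ is the total weight of the runs that stop at $h$.

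A rounded policy gives every run positive weight. If its flow vanishes at some node, then all flows vanish there and $\Lambda=\infty$. Assume this is not so. Then flows of rounded policies, and their averages, satisfy $|\ln(\kappa(h)/\mu(h))|\le W$ for $W=\lceil L(B+\ln G)\rceil$.

Fix a distribution $\lambda$ on nodes. For a run $\gamma$ stopping at $h$, put

$$\nu_\rho(\gamma)=\lambda(h)\frac{\mathrm{wt}_\rho(\gamma)}{\mu_\rho(h)},\qquad\text{and let}\qquad F_\lambda(\mu)=\sum_h\lambda(h)\ln\frac{\kappa(h)}{\mu(h)}.$$

Then $\nu_\rho$ is a probability distribution on runs. It is a product of factors that each depend on a single step, so it is the law of a Markov chain. Let $\rho'(o\mid x)$ be the probability that this chain takes option $o$ at $x$. At positions that the chain never visits, put $\rho'=\rho$.

**Lemma 6.** Let $\rho_*$ attain $\Lambda$ in Theorem 1, and put $\nu_*=\nu_{\rho_*}$. For every rounded $\rho$,

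$$F_\lambda(\mu_\rho)-\Lambda\le\mathbb E_{\nu_*}\sum_{(x,o)}\ln\frac{\rho'(o\mid x)}{\rho(o\mid x)},$$

where the sum is over the defender's decisions in the run.

*Proof.* Write $\mathrm{KL}$ for relative entropy. The transition probabilities cancel in $\nu_*/\nu_\rho$, so

$$\mathrm{KL}(\nu_*\|\nu_\rho)=\mathbb E_{\nu_*}\sum_{(x,o)}\ln\frac{\rho_*(o\mid x)}{\rho(o\mid x)}-F_\lambda(\mu_\rho)+F_\lambda(\mu_{\rho_*}).$$

By the chain rule, the left side is also the expected sum of the relative entropies of the individual steps. These are nonnegative, and we keep only the defender's decisions. Applying Gibbs' inequality at each position then gives

$$\mathrm{KL}(\nu_*\|\nu_\rho)\ge\mathbb E_{\nu_*}\sum_{(x,o)}\ln\frac{\nu_*(o\mid x)}{\rho'(o\mid x)}\ge\mathbb E_{\nu_*}\sum_{(x,o)}\ln\frac{\rho_*(o\mid x)}{\rho'(o\mid x)}.$$

Combine the two displays and use $F_\lambda(\mu_{\rho_*})\le\Lambda$. ∎

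*Inner iteration.* Start from any rounded $\rho_0$. Let $\rho_{j+1}$ be a rounded policy with $\rho_{j+1}\ge(1-\varepsilon/2L)\rho_j'$. By the choice of $B$, such a policy is obtained by scaling a $B$-bit approximation of $\rho_j'$, rounding up, and giving the remaining mass to the first option. Let $\mu^\lambda$ be the average flow of the first $K'=\lceil LB/\varepsilon\rceil$ policies.

*Outer iteration.* Apply Lemma 4, with accuracy $\varepsilon/2W$, to the MDP whose only decision is the choice of a node. Call its policies $\lambda_i$. In round $i$, node $h$ has reward $(W+\ln(\kappa(h)/\mu^{\lambda_i}(h)))/2W$. Let $v'$ be the average of the $F_{\lambda_i}(\mu^{\lambda_i})$.

**Lemma 7.** $\Lambda-\varepsilon\le v'\le\Lambda+2\varepsilon$.

*Proof.* Replacing $\rho_j'$ by $\rho_{j+1}$ in Lemma 6 costs at most $\varepsilon/L$ per decision, and so at most $\varepsilon$ in all. For fixed $\lambda$, the resulting bounds telescope to

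$$\sum_{j<K'}\big(F_\lambda(\mu_{\rho_j})-\Lambda\big)\le K'\varepsilon+\mathbb E_{\nu_*}\sum_{(x,o)}\ln\frac{\rho_{K'}(o\mid x)}{\rho_0(o\mid x)}\le K'\varepsilon+LB.$$

Since $F_\lambda$ is convex, $F_\lambda(\mu^\lambda)\le\Lambda+2\varepsilon$. This proves the upper bound.

By Lemma 4, at every node the average of $\ln(\kappa(h)/\mu^{\lambda_i}(h))$ is at most $v'+\varepsilon$. By convexity, the average $\bar\mu$ of the $\mu^{\lambda_i}$ satisfies $\ln(\kappa(h)/\bar\mu(h))\le v'+\varepsilon$ for all $h$. Theorem 1 gives $\Lambda\le v'+\varepsilon$. ∎

### 6.3 Time and space

**Theorem 2.** For terms and for automata, in both modes:

1. $D$ and $e^{-\Lambda}$ are rational and computable in exponential time.
2. In space polynomial in $n$ and $1/\varepsilon$, one can compute $D$ to within $\varepsilon$, decide whether $\Lambda$ is finite, and, if it is, compute $\Lambda$ to within $\varepsilon$.

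*Proof.* For item 1, use the polytope of Lemma 3. By Theorem 1, $D$ is the minimum of $\ell(s_0)$ subject to

$$\ell(h)\ge0,\qquad\ell(h)\ge\kappa(h)-\mu(h),\qquad\ell(h)\ge\sum_t\ell(het)\ \text{ for each }e.$$

Likewise, $e^{-\Lambda}$ is the maximum of $c$ subject to $\mu\ge c\kappa$. Both are linear programs of size $2^{\mathrm{poly}(n)}$.

For item 2, run the procedures of Lemmas 5 and 7 with $\varepsilon/4$ in place of $\varepsilon$, taking $c=1$ in the first. Each constructs polynomially many policies. Regard a policy as a table with exponentially many entries. Lemma 4 and the definition of rounded policies allow every entry to be a multiple of $2^{-b}$, for a common polynomial $b$. We claim that an entry can be computed in polynomial space, given access to the entries of earlier tables.

Plays, positions and options can be enumerated in polynomial space. A value $\mu_\rho(h)$ is a sum, over runs, of products of table entries and transition probabilities. It is a multiple of $(2^bG)^{-L}$, so it can be computed exactly. The comparisons that define $y_j$, and the test for $\Lambda=\infty$, are therefore exact.

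The remaining quantities are the values $q_j(x,o)$, the normalised exponential weights, the probabilities $\rho'(o\mid x)$ and the final averages. Each is obtained by sums over plays or options, together with a bounded number of further operations: products of polynomially many factors, quotients, exponentials and logarithms. Exponents are polynomially bounded. Nonzero denominators and arguments of logarithms are at least $2^{-\mathrm{poly}}$. Polynomially many bits therefore give the required accuracy, which proves the claim.

No table is stored. Whenever an entry of an earlier table is needed, we recompute it by the same deterministic procedure. The recursion depth is at most the number of tables, so the total space is polynomial. ∎

## 7 Lower bounds

All three reductions produce pairs of the following shape. Put $\mathit{YES}=\overline{yes}.\mathbf 0$ and $\mathit{NO}=\overline{no}.\mathbf 0$.

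**Definition 3.** The pair $(s_0,r_0)$ is *layered*, with nonempty alphabets $C_1,\dots,C_m$, if the following hold.

- A state reached from either side in $j-1<m$ steps has only transitions $\bar aa$ with $a\in C_j$, and at least one for each such $a$.
- A state reached in $m$ steps is $\mathit{YES}$ or $\mathit{NO}$.
- On the side of $s_0$ there is exactly one transition for each letter, and before step $m$ it leads to a single state.

For a word $w\in C_1\times\dots\times C_m$, let $f(w)$ be the probability that $s_0$ reaches $\mathit{YES}$ along $w$. A *resolver* $\varrho$ chooses the transitions on the side of $r_0$, possibly at random. It sees the current state and the letters up to and including the current one. Let $f_\varrho(w)$ be the resulting probability of reaching $\mathit{YES}$.

**Lemma 8.** For a layered pair, in both modes, $D=\min_\varrho\max_w|f(w)-f_\varrho(w)|$.

*Proof.* We use Theorem 1. Given a resolver, let the defender follow it. After step $m$, the defender sends the states $\mathit{YES}$ and $\mathit{NO}$ to the children of the same name, or to the only child if there is just one. Afterwards it copies the attacker whenever it can. Refusals before step $m$ are always matched, since states in the same layer have the same barbs. So $\mu=\kappa$ before step $m$. The two subtrees after $w$ have $\ell$-values at most $(f(w)-f_\varrho(w))^+$ and $(f_\varrho(w)-f(w))^+$. The loss is therefore at most $\max_w|f(w)-f_\varrho(w)|$.

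Conversely, a defender policy yields a resolver when resignations are replaced by arbitrary moves. The node reached by $w$ followed by $\overline{yes}$, if present, has $\kappa=f(w)$ and $\mu\le f_\varrho(w)$. The node reached by $w$ followed by $\overline{no}$, if present, has $\kappa=1-f(w)$ and $\mu\le1-f_\varrho(w)$. By (2), the loss is at least $|f(w)-f_\varrho(w)|$. ∎

### 7.1 Terms

A *protocol* consists of $m$ rounds, each producing one bit, and a Boolean circuit on these bits. It defines states $S_\beta$ for bit strings $\beta$. If $|\beta|=m$, then $S_\beta$ is $\mathit{YES}$ or $\mathit{NO}$ according to the output of the circuit. Otherwise $S_\beta=E(S_{\beta0},S_{\beta1})$, where $E$ depends on the type of the next round:

| round | $E(X_0,X_1)$ |
|---|---|
| public | $\bar d_0.X_0+\bar d_1.X_1$ |
| choice | $\bar g.X_0+\bar g.X_1$ |
| coin | $\bar g.(X_0\,{}_{1/2}\!\oplus X_1)$ |
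| idle | $\bar g.X_0$ |

The initial state $S$ of the protocol is the one for the empty string. As a term it may be exponentially large.

**Lemma 9.** From a protocol one can compute in polynomial time a term $\hat S$ with $V(T,\hat S)=V(T,S)$ for all $T$, in both modes. The term has no guards and never uses a received name.

*Proof.* Number the wires $1,\dots,M$, with the inputs first, the binary gates in topological order, and the output last. Use private channels $t_j$ and $b_{j,v}$, for $v\in\{0,1\}$. Let $K_{j,v}$ be the parallel composition of $\bar t_{j+1}$ with a sequence of outputs $\bar b_{j,v}$, one for each time wire $j$ is read. Then $\hat S$ is the parallel composition, with all private channels restricted, of $\bar t_1$ and the following components:

- $t_j.E(K_{j,0},K_{j,1})$ for round $j$;
- $t_j.\sum_vb_{i,v}.\sum_{v'}b_{i',v'}.K_{j,v\circ v'}$ for a gate $j$ that applies $\circ$ to wires $i$ and $i'$;
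- $t_{M+1}.(b_{M,1}.\mathit{YES}+b_{M,0}.\mathit{NO})$.

At any time at most one of these components is active, and each wire offers only its actual value. After producing the bits $\beta$, the term therefore makes a sequence of forced, non-probabilistic $\tau$-steps. It reaches a state whose transitions correspond exactly to those of $S_\beta$. By Lemma 1(2), the forced steps do not change values. Induction on $m-|\beta|$ and on the test completes the proof. ∎

**Proposition 3.** Given two terms and $k$ in unary, it is PSPACE-hard to distinguish $D=0$ from $D\ge1-2^{-k}$, in both modes.

*Proof.* Every language in PSPACE has a public-coin interactive proof with perfect completeness and soundness error $2^{-k}$, whose verifier runs in time polynomial in $k$ and the input length [23]. Let $r_0$ be the protocol in which the verifier's coins are public rounds, the prover's bits are choice rounds, and the circuit is the verifier's decision. Let $s_0$ have idle rounds in place of the choice rounds, and a circuit that always accepts.

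The pair is layered, $f\equiv1$, and resolvers are prover strategies. For an input in the language, some resolver has $f_\varrho\equiv1$. For an input outside it, every resolver has average $f_\varrho$ at most $2^{-k}$. Apply Lemmas 8 and 9. ∎

The next reduction uses one-round proofs with $p$ provers, whose queries and answers are $l$-bit strings. A *strategy* assigns a distribution over answer tuples to each query tuple. It is *$\delta$-no-signalling* if, whenever two query tuples agree on a set $I$ of provers, the distributions of the answers in $I$ are within statistical distance $\delta$.

Kalai, Raz and Rothblum [19] prove that every language in EXPTIME has such a proof system, with a polynomial-time verifier, polynomial $p$ and $l$, and $\delta=2^{-\mathrm{poly}}$, satisfying the following.

- An input in the language is accepted with probability $1$ under a deterministic strategy in which each answer depends only on the corresponding query.
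- An input outside the language is accepted with probability at most $1/2$ under every $\delta$-no-signalling strategy.

**Proposition 4.** Given two terms and $k$ in unary, it is EXPTIME-hard to distinguish $D=0$ from $D>2^{-k}$, in both modes.

*Proof.* Put $M=pl$. The protocol $r_0$ first draws a uniform query tuple $\mathbf q$ in $M$ coin rounds. It then produces an answer tuple $\mathbf a$ in $M$ choice rounds. Next, public rounds name a *check* $\chi(\mathbf q,\mathbf a)\in\{-1,0,1\}$ of one of two kinds.

- A set $I$, query tuples $\mathbf q^1,\mathbf q^2$ that agree on $I$, and answers $\mathbf b$ for $I$ name the check
$$\chi=\mathbf 1[\mathbf q=\mathbf q^1,\ \mathbf a_I=\mathbf b]-\mathbf 1[\mathbf q=\mathbf q^2,\ \mathbf a_I=\mathbf b].$$
- A random string $R$ of the verifier, with queries $\mathbf q(R)$, and an answer tuple $\mathbf b$ that is rejected on $R$ name the check
$$\chi=\mathbf 1[\mathbf q=\mathbf q(R),\ \mathbf a=\mathbf b].$$

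Any other string names $\chi=0$. The last round is a coin. The circuit accepts if $\chi=1$, or if $\chi=0$ and the last coin is $1$.

The protocol $s_0$ has the same public rounds and the same last coin, and is otherwise idle. Its circuit outputs the last coin. The pair is layered, resolvers correspond to strategies, and

$$f_\varrho(w)-f(w)=\tfrac12\,\mathbb E[\chi].$$

For an input in the language, the honest strategy makes every $\mathbb E[\chi]$ zero, so $D=0$.

Now suppose $D\le\zeta:=\delta2^{-2M-3}$. Then some strategy has $|\mathbb E[\chi]|\le2\zeta$ for every check. Each query tuple has probability $2^{-M}$, and there are at most $2^M$ choices of $\mathbf b$. The checks of the first kind therefore bound the relevant statistical distances by $2^{2M}\zeta\le\delta$. Those of the second kind bound the rejection probability by $2^{2M+1}\zeta\le1/4$. So the input is in the language. Apply Lemma 9, and take $k$ with $2^{-k}\le\zeta$. ∎

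### 7.2 Automata

The protocols above have exponentially many states. An explicit automaton can remember only one of their bits. A distribution over its states, however, can store a vector of real numbers with unlimited precision.

A *linear sentence* has the form $\mathsf Q_1x_1\cdots\mathsf Q_mx_m\,(Mx=b)$, with integer $M$ and $b$. Existential variables range over $[0,1]$ and universal variables over $\{0,1\}$. We may also use rational inequalities, by clearing denominators and adding scaled slack variables at the end of the prefix. Such sentences are closed under conjunction.

We start from the following problem, which Balaji et al. [2] call finite-horizon synchronized reachability and prove EXPTIME-hard. The input consists of rational stochastic $d\times d$ matrices $P_a$, an action $a_0$, indices $i_0$ and $t$, and a number $H$ in binary. Let $v_0$ be the unit vector at $t$, and let $v_{j+1}=\max_aP_av_j$ coordinatewise. The question is whether

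$$(P_{a_0}v_H)(i_0)\ge(P_av_H)(i_0)\quad\text{for all }a.$$

**Lemma 10.** This problem reduces in polynomial time to the truth of linear sentences.

*Proof.* Define a relation $R$ on $[0,1]^{2d}$ as follows. It relates $(u,\xi)$ to $(u',\xi')$ if $u'\ge P_au$ for all $a$, and there are row vectors $\xi_a\in[0,1]^d$ with $\xi=\sum_a\xi_a$ and $\xi'=\sum_a\xi_aP_a$.

Start from $u=v_0$, with $\xi$ equal to row $i_0$ of $P_{a_0}$, and take $H$ steps. The two components evolve independently. The least possible $u'$ is $v_H$. By backward induction, the greatest possible $\xi'(t)$ is $\xi v_H=(P_{a_0}v_H)(i_0)$. The instance is thus positive iff $R^H$ leads to some $(u',\xi')$ with $\xi'(t)\ge(P_au')(i_0)$ for all $a$.

It remains to express $R^H$. As in the quantifier doubling of Stockmeyer and Meyer [24], $R^{2^{j+1}}(x,y)$ is equivalent to

$$\exists z\,\forall\beta\,\exists x',y':\quad|x'-x|\le\beta,\quad|y'-z|\le\beta,\quad|x'-z|\le1-\beta,\quad|y'-y|\le1-\beta,\quad R^{2^j}(x',y').$$

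The inequalities are coordinatewise. They force $(x',y')=(x,z)$ when $\beta=0$ and $(x',y')=(z,y)$ when $\beta=1$. Since $R^{2^j}$ occurs only once, the formula has polynomial size. Compose these powers according to the binary expansion of $H$, and move all quantifiers to the front. ∎

**Proposition 5.** Deciding whether $D=0$ is EXPTIME-hard for automata, in both modes.

*Proof.* Take a linear sentence with $m$ variables. Let $K\ge1$ be at least twice the absolute value of every entry of $M$ and $b$. We build a layered pair with rounds $0,\dots,m+1$.

Round $0$ has alphabet $\{g\}$. For $1\le j\le m$, round $j$ has alphabet $\{d_0,d_1\}$ if $x_j$ is universal and $\{g\}$ otherwise. The last round has one letter for each row $\iota$ of $M$.

The automaton $s_0$ has a single state before each round. On the letter $\iota$ it reaches $\mathit{YES}$ with probability $\frac12+\frac{b_\iota}{mK}$, and $\mathit{NO}$ otherwise.

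In round $0$, the automaton $r_0$ draws $i\in\{1,\dots,m\}$ uniformly. From then on it stores only the round number, the index $i$, and a bit $v$, initially $0$. The bit changes only in round $i$:

- if $x_i$ is universal, the letter $d_0$ sets it to $0$ and the letter $d_1$ sets it to $1$;
- if $x_i$ is existential, there are two $g$-transitions, one for each value.

On the letter $\iota$ it reaches $\mathit{YES}$ with probability $\frac12+\frac{vM_{\iota i}}{K}$, and $\mathit{NO}$ otherwise. Both automata have polynomial size.

Given a resolver and a word, let $x_i$ be the probability that the final bit is $1$, conditional on the index $i$. A universal $x_i$ is the bit named in round $i$. An existential $x_i$ is an arbitrary function of the earlier letters, with values in $[0,1]$. Resolvers thus correspond to strategies for the existential variables. For a word $w$ ending in $\iota$,

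$$f_\varrho(w)-f(w)=\frac{(Mx-b)_\iota}{mK}.$$

By Lemma 8, $D=0$ iff the sentence is true. Lemma 10 completes the proof. ∎

### 7.3 The classification

**Theorem 3.** The following hold for both may and must testing, with $k$ given in unary.

1. The testing preorder is EXPTIME-complete on $\pi_p$ terms and on explicit acyclic automata. The testing equivalence is EXPTIME-complete on terms.
2. For terms, $D$ and $\Lambda$ can be computed to within $2^{-k}$ in exponential time, and each of these tasks is EXPTIME-hard.
3. For terms, $D$ and $\Lambda$ can be computed to within $1/k$ in polynomial space. It is PSPACE-hard to distinguish $D=\Lambda=0$ from the case where $D\ge1-2^{-k}$ and $\Lambda\ge k\ln2$.

*Proof.* The upper bounds are Theorem 2. The lower bounds are Propositions 3, 4 and 5, which transfer to $\Lambda$ by (1). For the equivalence, Lemma 1 shows that $\tau.s_0+\tau.r_0$ and $r_0$ have the same value on every test iff $D(s_0,r_0)=0$. ∎

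## 8 Related and future work

Simulation characterisations of probabilistic testing were given by Jonsson and Yi [17], by Deng, van Glabbeek, Hennessy and Morgan for finite and for finitary CSP processes [9, 10], and by Deng and Tiu for $\pi_p$ [12]. Lynch, Segala and Vaandrager [21] prove a related result for trace distribution precongruence. Theorem 1 is a quantitative statement in this line, which we needed for the algorithms. The tests of Section 5 adapt the characteristic tests of [9, 12], and the use of mismatch to recognise a fresh name goes back to Boreale and De Nicola [3]. Convex duality was applied to probabilistic testing in [11].

Testing distances similar to $D$ are studied by Castiglioni [4], and multiplicative behavioural distances by Chatzikokolakis et al. [6]. Fijalkow, Kiefer and Shirmohammadi [14] prove undecidability of trace refinement, a different relation, for systems with cycles.

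Obtaining a polynomial-space bound from a short sequence of multiplicative updates on exponentially large objects is familiar from interactive proofs [15, 16]. Lemma 4 is due to [13], and Lemma 6 adapts the method of [7, 8] to the runs of our game. No-signalling proofs were earlier used for the hardness of linear programming by Kalai, Raz and Regev [18].

Linear sentences are a form of quantified linear program. Lorenz, Martin and Wolf [20] infer membership of such programs in PSPACE from a polynomial bound on the bit length of extremal solutions. The doubling construction in Lemma 10 shows that no such bound holds: if $R$ is halving, the only $y$ with $R^{2^j}(1,y)$ is $2^{-2^j}$.

Our upper bounds use mismatch in the tests. The lower bounds do not need it, since the hard instances never output a fresh name. It would be useful to know whether the upper bounds persist when tests cannot use mismatch. Another question is what happens when the scheduler is not allowed to see all random choices.
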